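\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\K{\mathcal{K}_0}
\def\eps{\varepsilon}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{On the exact range of affine isoperimetric inequalities for general affine surface areas without centering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Ye's sufficient condition for the $L_\phi$ affine surface area to increase under Steiner symmetrization is necessary, even among origin-symmetric bodies, and we settle all equality cases of the associated isoperimetric inequality. We then pass beyond this condition and find all $\phi$ for which the volume controls the $L_\phi$ affine surface area, wherever the origin lies in the body. For the $L_p$ affine surface area with $p>0$, this happens if and only if $p<n/(n-1)$. We compute the best constant and the extremal bodies in the plane, and the exact asymptotics of the best constant at the critical exponent in higher dimensions.
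\end{abstract}

\section{Introduction}

Blaschke's affine surface area was extended by Lutwak \cite{Lu} to the $L_p$ affine surface areas. Ludwig and Reitzner \cite{LR} enlarged this family further, to one that contains every upper semicontinuous $SL(n)$ invariant valuation vanishing on polytopes. Let $n\ge2$, and let $\K$ be the set of convex bodies in $\R^n$ with the origin in their interior. Let $Conc(0,\infty)$ consist of the concave functions $\phi:(0,\infty)\to(0,\infty)$ with $\phi(t)\to0$ as $t\to0$ and $\phi(t)/t\to0$ as $t\to\infty$, and put $\phi(0)=0$. (We leave out the constant functions, which only give multiples of the volume.) The {\it $L_\phi$ affine surface area} of $K\in\K$ is
$$as_\phi(K)=\int_{\partial K}\phi\left(\frac{\kappa_K(x)}{\langle x,N_K(x)\rangle^{n+1}}\right)\langle x,N_K(x)\rangle\,d\mu_K(x),$$
where $\kappa_K$ is the Gaussian curvature, $N_K$ the outer unit normal and $\mu_K$ the surface measure. The choice $\phi(t)=t^{p/(n+p)}$, $p>0$, gives the $L_p$ affine surface area $as_p$.

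Let $B_K$ be the origin-symmetric ball with the same volume $|K|$ as $K$. Ludwig \cite{Lud} proved that
\begin{equation}\label{iso}
as_\phi(K)\le as_\phi(B_K)
\end{equation}
for every $\phi$, provided that the centroid of $K$ is the origin. The $L_p$ case is due to Lutwak \cite{Lu} and to Werner and Ye \cite{WY}. The same normalization is used in later work on extremal affine surface areas \cite{GHSW,Ho}.

Ye \cite{Ye} removed the normalization when
$$F(t)=\phi(t^{n+1})$$
is concave. He showed that then $as_\phi(K)\le as_\phi(S_\xi K)$ for every Steiner symmetral $S_\xi K$, which extends a theorem of Hug \cite{Hug} for $p=1$. He deduced (\ref{iso}) for all $K\in\K$, and he characterized equality when $F$ is strictly concave and $\kappa_K>0$ almost everywhere. On the $L_p$ scale his condition means $p\le1$, and he credits Zhang \cite{Zh} with first observing that no centering is needed there. At the other end, $p=\infty$, Meyer and Pajor \cite{MP} showed that the volume of the polar of a suitably centered body increases under Steiner symmetrization.

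Two questions remain. Does monotonicity persist for $1<p<\infty$, at least for centered bodies? And for which $\phi$ is there any isoperimetric inequality without centering? We know of no earlier result on either question. Our answers are summarized as follows.

\medskip\noindent{\bf Theorem A.} {\em Let $\phi\in Conc(0,\infty)$.

\smallskip\noindent (i). Concavity of $F$ is necessary and sufficient for $as_\phi$ to increase under Steiner symmetrization, on $\K$ or merely on origin-symmetric bodies. It is also necessary and sufficient for (\ref{iso}) to hold on $\K$. If $F$ is strictly concave, equality in (\ref{iso}) holds only for origin-symmetric ellipsoids, with no assumption on the curvature.

\smallskip\noindent (ii). The functional $as_\phi$ is bounded on $\{K\in\K:|K|=1\}$ if and only if
$$\int_1^\infty\frac{\phi(t)^n}{t^2}\,dt<\infty\quad(n\ge3),\qquad\qquad\int_1^\infty\frac{\phi(t)}{t^{3/2}}\,dt<\infty\quad(n=2).$$

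\noindent (iii). For $p>0$, the best constant in
\begin{equation}\label{Cnp}
as_p(K)\le C_{n,p}\,|K|^{\frac{n-p}{n+p}},\qquad K\in\K,
\end{equation}
is finite if and only if $p<n/(n-1)$. With $\mathrm B$ the Beta function and $\omega_d$ the volume of the unit ball of $\R^d$,
\begin{equation}\label{plane}
C_{2,p}^{\,2+p}=\Big(\frac2p\Big)^{p}\Big(\frac4{2-p}\Big)^{2-p}\,\mathrm B\Big(\frac1p-\frac12,\frac12\Big)^{2p}\qquad(1<p<2),
\end{equation}
\begin{equation}\label{limit}
\lim_{p\uparrow\frac n{n-1}}\Big(\frac np-n+1\Big)\,C_{n,p}^{\,n}=\frac{(n-1)^{2n-1}\,\omega_{n-1}^2}{n\,(n-2)^{n-1}}\qquad(n\ge3).
\end{equation}}

For $1<p<n/(n-1)$ the extremal bodies exist and have the origin on their boundary. In the plane we identify them. For $n\ge3$ and a fixed $p$ in this range we do not determine the exact value of $C_{n,p}$, only its value up to a factor depending on $n$.

Section 2 collects notation and four lemmas. The three parts of Theorem A are proved, in more precise forms, in Section 3. Our general reference is \cite{Sch}.

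\section{Background and Notations}

We write $X\lesssim Y$ if $X\le cY$ with $c$ depending only on $n$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The unit ball is $B_2^n$, and $\sigma$ is the surface measure on $S^{n-1}$. The support function, gauge and polar body of $K$ are $h_K$, $\|\cdot\|_K$ and $K^\circ$. On $\partial K$ we drop the index $K$ and put
$$h=\langle x,N\rangle,\qquad k=\kappa/h^{n+1},\qquad d\nu=h\,d\mu .$$
Thus $\nu$ is the cone measure, $\nu(\partial K)=n|K|$, and $as_\phi(K)=\int\phi(k)\,d\nu$. For $p>0$ we always write
$$a=\frac p{n+p},\qquad b=(n+1)a-1,\qquad\mbox{so that}\qquad as_p(K)=\int_{\{\kappa>0\}}\kappa^ah^{-b}\,d\mu .$$
The last formula also defines $as_p(K)$ when $0\in\partial K$. In that case a point $x\ne0$ with $h(x)=0$ lies on the segment $[0,x]\subset\partial K$, so $\kappa=0$ almost everywhere on $\{h=0\}$. Hence $as_p(K)=\int k^a\,d\nu$ still holds.

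Every $\phi\in Conc(0,\infty)$ is continuous and nondecreasing, and $\phi(ct)\le\max\{1,c\}\phi(t)$. Therefore, for $E\subset\partial K$ and $\lambda>0$,
\begin{equation}\label{tangent}
\int_E\phi(k)\,d\nu\le\phi(\lambda)\Big(\nu(E)+\frac1\lambda\int_Ek\,d\nu\Big).
\end{equation}
Moreover,
\begin{equation}\label{scaling}
as_\phi(\lambda K)=\lambda^n\int_{\partial K}\phi(\lambda^{-2n}k)\,d\nu ,
\end{equation}
so that $as_\phi(\lambda K)\asymp as_\phi(K)$ when $\lambda\asymp1$.

We use the following known facts.
\begin{itemize}
\item The functional $as_\phi$ is finite, $SL(n)$ invariant and upper semicontinuous on $\K$ \cite{LR}.
\item The classical affine isoperimetric inequality $as_1(K)\le as_1(B_K)$ holds for every convex body, with equality only for ellipsoids \cite{Hug}.
\item If $L\subset\R^d$ is a convex body and $L^\circ$ has its centroid at the origin, then $|L||L^\circ|\le\omega_d^2$ (the Blaschke--Santal\'o inequality) and $-L\subset dL$ \cite{Sch}.
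\item The function $\kappa$ is the density of the absolutely continuous part of the Gauss curvature measure (see \cite{Lud}). Hence, for Borel $w\ge0$,
\begin{equation}\label{gauss}
\int_{\partial K}w(N)\,\kappa\,d\mu\le\int_{S^{n-1}}w\,d\sigma .
\end{equation}
Likewise $\int w(\nabla u)\det D^2u\,dy\le\int_{\R^{n-1}}w$ for a convex function $u$ on an open convex subset of $\R^{n-1}$.
\end{itemize}

We need three coordinate descriptions. First, let $K=\{(x,t):x\in D,\ -g(x)\le t\le f(x)\}\in\K$, and put $\langle f\rangle=f-\langle x,\nabla f\rangle$. By \cite[Lemma 2.1]{Ye},
\begin{equation}\label{graph}
as_\phi(K)=\int_D\Big\{\phi\Big(\frac{|\det D^2f|}{\langle f\rangle^{n+1}}\Big)\langle f\rangle+\phi\Big(\frac{|\det D^2g|}{\langle g\rangle^{n+1}}\Big)\langle g\rangle\Big\}\,dx .
\end{equation}
Second, on a surface of revolution $\{(R(z)\theta,z):\theta\in S^{n-2}\}$ with $R$ concave,
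\begin{equation}\label{rev}
k=-R''R^{2-n}g^{-n-1},\qquad d\nu=gR^{n-2}\,d\theta\,dz,\qquad\mbox{where }g=R-zR'.
\end{equation}
Third, let $0\in K$ and consider the convex function
$$u(y)=\inf\{t>0:(y,1)\in tK\},\qquad y\in\R^{n-1}.$$
On the interior $U$ of $\{u<\infty\}$, the map $x(y)=(y,1)/u(y)$ parametrizes $\nu$-almost all of $\partial K\cap\{x_n>0\}$. Almost everywhere,
\begin{equation}\label{radial}
Y:=\frac Nh=\big(\nabla u,\,u-\langle y,\nabla u\rangle\big),\qquad d\nu=u^{-n}\,dy,\qquad k\,d\nu=u\det D^2u\,dy .
\end{equation}
Indeed, $Y$ is the gradient of the gauge, and the two densities are $|\det(x,\partial_1x,\dots,\partial_{n-1}x)|$ and $|\det(Y,\partial_1Y,\dots,\partial_{n-1}Y)|$.

\begin{lemma}\label{area}
If $K$ is a convex body and $r>0$, then $\mu(\partial K\cap rB_2^n)\le n\omega_nr^{n-1}$.
\end{lemma}

\noindent{\bf Proof.} This set lies in the boundary of the convex set $K\cap rB_2^n$, and surface area is monotone under inclusion of convex sets. \qed

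\begin{lemma}\label{polar}
Let $K\in\K$, let $r,\eta>0$, and let $E=\{x\in\partial K:|x|\ge r,\ h(x)\ge\eta\}$. Then $\int_Ek\,d\nu\le n\omega_n\,r^{-1}\eta^{1-n}$.
\end{lemma}

\noindent{\bf Proof.} Let $\Omega$ be the compact set of $v\in S^{n-1}$ such that $h_K(v)\ge\eta$ and $h_K(v)=\langle x,v\rangle$ for some $x\in K$ with $|x|\ge r$. Put $\Omega^*=\{v/h_K(v):v\in\Omega\}$, a subset of $\partial K^\circ\cap\eta^{-1}B_2^n$. By (\ref{gauss}),
$$\int_Ek\,d\nu=\int_E\frac{\kappa}{h^n}\,d\mu\le\int_\Omega h_K^{-n}\,d\sigma=\int_{\Omega^*}\langle Y,N_{K^\circ}(Y)\rangle\,d\mu_{K^\circ}(Y).$$
At $Y=v/h_K(v)$ the vector $x$ is an outer normal of $K^\circ$, and $\langle x,Y\rangle=1$. So the last integrand is at most $1/r$ almost everywhere. Now apply Lemma \ref{area} to $K^\circ$. \qed

The next lemma is Picone's identity in the area parameter of a convex curve.

\begin{lemma}\label{picone}
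Let $K\subset\R^2$ be a convex body containing the origin, with $T=2|K\cap\{x_2\ge0\}|>0$. Parametrize $U$ by $\tau\in(0,T)$, where $d\tau=d\nu=u^{-2}dy$, and let $z(\tau)=1/u$. Then $z$ is concave and $k=-z''/z$ almost everywhere. For $\eta\in H_0^1(0,T)$,
$$\int_0^Tk\eta^2\,d\tau+\int_0^Tz^2\big((\eta/z)'\big)^2\,d\tau\le\int_0^T\eta'^2\,d\tau .$$
\end{lemma}

\noindent{\bf Proof.} We have $dz/d\tau=-du/dy$, which is nonincreasing, and $-z''/z=u^3\,d^2u/dy^2=k$ by (\ref{radial}). If $\eta$ is smooth with compact support, then
$$\int k\eta^2\le-\int\frac{\eta^2}z\,d(z')=\int\Big(\frac{\eta^2}z\Big)'z'=\int\eta'^2-\int z^2\big((\eta/z)'\big)^2 .$$
The general case follows by density and Fatou's lemma. \qed

\begin{lemma}\label{translate}
Let $p>1$. For a convex body $K$, the function $z\mapsto as_p(K-z)$ is convex and lower semicontinuous on $K$. If $K\in\K$ and $as_p(K)>0$, then $as_p(K)<as_p(K-z)$ for some $z\in\partial K$. Consequently (\ref{Cnp}) also holds when $0\in\partial K$, and $C_{n,p}$ is the best constant for such bodies.
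\end{lemma}

\noindent{\bf Proof.} Since $b>0$, the integrand $\kappa^a(h-\langle z,N\rangle)^{-b}$ is convex in $z$. Fatou's lemma gives the semicontinuity. For $K\in\K$, write the origin as a convex combination of $z_1,z_2\in\partial K$. The convexity inequality for the integrand is strict where $\kappa>0$ and $\langle z_1,N\rangle\ne0$. By (\ref{gauss}), $\kappa=0$ almost everywhere on $\{\langle z_1,N\rangle=0\}$. Hence $as_p(K)<\max_ias_p(K-z_i)$. \qed

\section{Main Results}

\subsection{Monotonicity under Steiner symmetrization forces $F$ to be concave}

\begin{theorem}\label{equiv}
For $\phi\in Conc(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] $F(t)=\phi(t^{n+1})$ is concave.
\item[(b)] $as_\phi(K)\le as_\phi(S_\xi K)$ for all $K\in\K$ and $\xi\in S^{n-1}$.
\item[(c)] $as_\phi(K)\le as_\phi(S_\xi K)$ for all origin-symmetric $K$ and $\xi\in S^{n-1}$.
\item[(d)] $as_\phi(K)\le as_\phi(B_K)$ for all $K\in\K$.
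\end{itemize}
\end{theorem}

\noindent{\bf Remark.} By (c), placing the centroid or the Santal\'o point at the origin does not make $as_p$ monotone for any $1<p<\infty$. So the theorems of Hug for $p=1$ and of Meyer and Pajor for $p=\infty$ do not interpolate.

\medskip\noindent{\bf Proof of Theorem \ref{equiv}.} That (a) implies (b) and (d) is \cite[Theorem A]{Ye}, and (b) implies (c). Put
$$P(s)=s\,\phi(s^{-n-1})=sF(1/s).$$
Since also $F(t)=tP(1/t)$, the function $F$ is concave if and only if $P$ is.

Assume (c). Let $s_+,s_->0$ and $0<c<\min\{s_+,s_-\}$. On the box $D=[-1-\delta,1+\delta]\times[-\delta,\delta]^{n-2}$ define
$$f(x)=c-(s_+-c)(x_1-1)_+-(s_--c)(-x_1-1)_+-\tfrac12(|x_1|-1)_+^2-\tfrac12\sum_{i=2}^{n-1}x_i^2 .$$
This function is concave, and positive for small $\delta$. The body
$$K=\{(x,t):x\in D,\ -f(-x)\le t\le f(x)\}$$
is origin-symmetric. Where $|x_1|<1$ we have $\det D^2f=0$. Where $\pm x_1>1$ we have $|\det D^2f|=1$ and $\langle f\rangle=s_\pm+O(\delta)$. By (\ref{graph}),
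$$as_\phi(K)=(2\delta)^{n-1}\big(P(s_+)+P(s_-)+o(1)\big)\qquad(\delta\to0).$$
The symmetral $S_{e_n}K$ is the same body with both $s_+$ and $s_-$ replaced by their mean. Thus (c) gives $P(s_+)+P(s_-)\le2P(\frac{s_++s_-}2)$. Being continuous, $P$ is concave.

Assume (d), and apply it to the ball of radius $R$ centered at $rRe_1$, where $0<r<1$. With $s=R^{2n/(n+1)}$, this gives
$$\frac1{n\omega_n}\int_{S^{n-1}}P\big(s(1+r\theta_1)\big)\,d\sigma(\theta)\le P(s)\qquad\mbox{for all }s>0,\ 0<r<1 .$$
Suppose that $P$ is not concave. Then, for some affine function $\ell$, the difference $P-\ell$ vanishes at the ends of a compact interval and has a negative minimum inside it. At the smallest minimum point $s$, the displayed inequality fails for small $r$. \qed

\noindent{\bf Remark.} Ye \cite{Ye} also proved the reversed forms of (b) and (d) for Ludwig's $L_\psi$ affine surface areas when $\psi(t^{n+1})$ is convex. Either conclusion compares a translated ball with the centered one. So the last argument, with the signs reversed, shows that this condition is necessary as well.

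\begin{theorem}\label{equality}
Let $F$ be concave, let $K\in\K$, and put $s=(\omega_n/|K|)^{2/(n+1)}$.
\begin{itemize}
\item[(i)] Suppose that $F(t)<F(s)$ for all $t<s$. Then equality holds in (\ref{iso}) if and only if $K=E+z$ with $E$ an origin-symmetric ellipsoid, and $F$ is affine on $[\frac s{1+r},\frac s{1-r}]$, where $r=\|z\|_E$.
\item[(ii)] Otherwise, equality holds if and only if $\phi(k)=\max\phi$ almost everywhere on $\partial K$.
\end{itemize}
In particular, if $F$ is strictly concave, equality holds exactly for origin-symmetric ellipsoids.
\end{theorem}

\noindent{\bf Proof.} By Jensen's inequality and the classical affine isoperimetric inequality,
$$as_\phi(K)=\int F\big(k^{\frac1{n+1}}\big)\,d\nu\le n|K|\,F\Big(\frac{as_1(K)}{n|K|}\Big)\le n|K|\,F(s)=as_\phi(B_K).$$
In case (i), the second inequality is an equality exactly when $K$ is an ellipsoid $E+z$. After an $SL(n)$ map, $E$ is a ball and $k^{1/(n+1)}=s/(1+r\theta_1)$ with $\theta\in S^{n-1}$. The essential range of this function is $[\frac s{1+r},\frac s{1-r}]$. Equality in Jensen's inequality means that $F$ is affine there.

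In case (ii), the concave nondecreasing function $F$ is constant on some $[t,\infty)$ with $t<s$. So $as_\phi(B_K)=n|K|\max\phi$, and the claim follows. Finally, a strictly concave $F$ is strictly increasing, so (i) applies and forces $r=0$. \qed

\subsection{The volume controls $as_\phi$ exactly under an integral condition}

Put
$$I_2(\phi)=\int_1^\infty\frac{\phi(t)}{t^{3/2}}\,dt,\qquad\qquad I_n(\phi)=\Big(\int_1^\infty\frac{\phi(t)^n}{t^2}\,dt\Big)^{1/n}\quad(n\ge3).$$

\begin{theorem}\label{finite}
For every $\phi\in Conc(0,\infty)$ and $V>0$,
$$\sup\{as_\phi(K):K\in\K,\ |K|=V\}\asymp V\,I_n\big(\phi(\cdot/V^2)\big).$$
In particular, the two sides are finite or infinite together.
\end{theorem}

\noindent{\bf Remark.} For $n\ge3$ the obstruction comes from bodies close to a cone with apex at the origin. Balls nearly touching the origin only detect $\int_1^\infty\phi(t)t^{-3/2}dt$, and would suggest the wrong threshold $p=n$.

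\medskip\noindent{\bf Proof of Theorem \ref{finite}.} By (\ref{scaling}) we may take $V=1$, and we may dilate by factors $\asymp1$.

\smallskip\noindent{\it Upper bound for $n\ge3$.} By John's theorem, an $SL(n)$ image of $K$ has diameter $\lesssim1$. So we may assume $K\subset B_2^n$. Fix $r=2^{-i}$ with $i\ge0$, and for $j\ge0$ let
$$E_j=\{x\in\partial K:\ r/2<|x|\le r,\ \ 2^{-j-1}r<h(x)\le2^{-j}r\}.$$
Since $0<h\le|x|$, these sets cover almost all of $\partial K$ as $i$ and $j$ vary. By Lemma \ref{area}, $\mu(E_j)=n\omega_nr^{n-1}m_j'$ with $\sum_jm_j'\le1$. We may assume that some $m_j'$ is positive. Define
$$m_j=\sum_{l\ge0}2^{-|j-l|}m_l',\qquad\lambda_j=\frac{2^{jn}}{r^{2n}m_j}.$$
Then $m_j'\le m_j\le1$, $\sum_jm_j\le3$ and $m_{j+1}\le2m_j$. Hence $\lambda_0\ge1$ and $\lambda_{j+1}\ge2\lambda_j$. By the definition of $E_j$ and by Lemma \ref{polar},
$$\nu(E_j)\lesssim r^n2^{-j}m_j,\qquad\int_{E_j}k\,d\nu\lesssim r^{-n}2^{j(n-1)}=\lambda_j\,r^n2^{-j}m_j .$$
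So (\ref{tangent}) yields
$$\int_{E_j}\phi(k)\,d\nu\lesssim r^n2^{-j}m_j\,\phi(\lambda_j)=r^{n-2}\,m_j^{1-1/n}\,\frac{\phi(\lambda_j)}{\lambda_j^{1/n}} .$$
We have $\phi(\lambda_j)^n/\lambda_j\le2\int_{\lambda_j}^{2\lambda_j}\phi(t)^nt^{-2}dt$, and these intervals do not overlap. By H\"older's inequality, the sum over $j$ is $\lesssim r^{n-2}I_n(\phi)$. Since $n\ge3$, we can sum over $r=2^{-i}$.

\smallskip\noindent{\it Lower bound for $n\ge3$.} Take any $A>0$ with $2(2A)^n<I_n(\phi)^n$. It suffices to find $K\in\K$ with $|K|\asymp1$ and $as_\phi(K)\gtrsim A$. For $j\ge1$ put
$$\lambda_j=\inf\{t>0:\phi(t)\ge2^jA\}\in(0,\infty],\qquad\ell_j=2^{jn}/\lambda_j .$$
Splitting the integral at the points $\lambda_j$ gives $I_n(\phi)^n\le(2A)^n(1+\sum_j\ell_j)$. Hence $\sum_j\ell_j>1$. Let $m$ be minimal with $\ell_1+\dots+\ell_m\ge1$. Then $\lambda_1,\dots,\lambda_m$ are finite, and we can divide $[1,2]$, from left to right, into intervals $T_m,\dots,T_1$ with $0<|T_j|\le\ell_j$.

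Let $g=2^{-m-1}$ on $(0,1]$, and let $g$ increase linearly from $2^{-j-1}$ to $2^{-j}$ on $T_j$. Define
$$R(z)=z\Big(1+\int_z^2\frac{g(s)}{s^2}\,ds\Big).$$
Then $R-zR'=g$ and $R''=-g'/z\le0$, and $1\le R\le3$ on $[1,2]$. On $(0,1]$ the function $R$ is affine, with $R(0+)=2^{-m-1}$ and slope at least $1/2$. Extend it affinely to its zero $z_0\in(-1,0)$. The body
$$K=\{(x,z):z_0\le z\le2,\ |x|\le R(z)\}$$
belongs to $\K$, and $|K|\asymp1$. Over $T_j$, formula (\ref{rev}) gives $k\gtrsim2^{jn}/\ell_j=\lambda_j$ and $d\nu\gtrsim2^{-j}d\theta\,dz$. Since $\phi(\lambda_j)=2^jA$, we get $as_\phi(K)\gtrsim\sum_jA|T_j|=A$.

\smallskip\noindent{\it The case $n=2$.} Choose a line through the origin that halves the area of $K$. On each half apply Lemma \ref{picone}, with $T=1$ and $\eta=\min\{1,\tau/\delta,(1-\tau)/\delta\}$. For $\delta\le1/4$ this gives $\int_\delta^{1-\delta}k\,d\tau\le2/\delta$. By (\ref{tangent}), the set where $\delta\le\min\{\tau,1-\tau\}\le2\delta$ contributes at most
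$$4\delta\,\phi(\delta^{-2})\le4\int_{\delta^{-2}}^{4\delta^{-2}}\phi(t)\,t^{-3/2}\,dt$$
to $as_\phi(K)$. Summing over $\delta=2^{-j}$, $j\ge2$, gives $as_\phi(K)\lesssim I_2(\phi)$.

Conversely, by Fatou's lemma,
$$\liminf_{r\uparrow1}as_\phi(B_2^2+re_1)\ge\int_0^{1}(1-\cos\theta)\,\phi\big((1-\cos\theta)^{-3}\big)\,d\theta\ge\frac13\int_0^1\theta^2\phi(\theta^{-6})\,d\theta=\frac{I_2(\phi)}{18}.$$
This completes the proof. \qed

Taking $\phi(t)=t^a$, and noting that $a<1/n$ means $p<n/(n-1)$, we obtain the following.

\begin{corollary}\label{range}
Let $p>0$. Then $C_{n,p}<\infty$ if and only if $p<n/(n-1)$. In this range $C_{n,p}\asymp(1-na)^{-1/n}$ for $n\ge3$.
\end{corollary}

\subsection{The best constants for $1<p<n/(n-1)$}

\begin{theorem}\label{exist}
Let $1<p<n/(n-1)$. Then (\ref{Cnp}) is strict for every $K\in\K$, and equality holds for some convex body with the origin on its boundary.
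\end{theorem}

\noindent{\bf Proof.} Strictness follows from Lemma \ref{translate}. Take $K_j\in\K$ with $|K_j|=1$ and $as_p(K_j)\to C_{n,p}$. By John's theorem and Blaschke's selection theorem, we may assume that $K_j\subset\rho B_2^n$ with $\rho\lesssim1$, and that $K_j\to K$. Then $|K|=1$ and $0\in K$.

Fix $a'\in(a,1/n)$. By Corollary \ref{range}, the integrals $\int_{\partial K_j}k^{a'}d\nu$ are bounded. Also $\nu(\{h\le\delta\})\lesssim\delta$. By H\"older's inequality, the set $\{h\le\delta\}$ contributes at most $c\,\delta^{1-a/a'}$ to $as_p(K_j)$, with $c$ independent of $j$ and $\delta$.

Fix $z\in\mathrm{int}\,K$ and $\delta\in(0,1)$. On $\{h>\delta\}$ we have $h-\delta^2\langle z,N\rangle\le(1+\rho\delta)h$. Thus, for large $j$,
$$as_p(K_j)\le(1+\rho\delta)^b\,as_p(K_j-\delta^2z)+c\,\delta^{1-a/a'}.$$
Upper semicontinuity on $\K$ and the convexity in Lemma \ref{translate} give
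$$C_{n,p}\le(1+\rho\delta)^b\big[(1-\delta^2)\,as_p(K)+\delta^2\,as_p(K-z)\big]+c\,\delta^{1-a/a'}.$$
Letting $\delta\to0$ shows that $K$ is extremal. \qed

\begin{theorem}\label{sharp2}
Let $n=2$ and $1<p<2$. Then $C_{2,p}$ is given by (\ref{plane}). Among convex bodies containing the origin, equality holds in (\ref{Cnp}) exactly for the images under $GL(2)$ of
$$K_p=\{0\}\cup\Big\{(x_1,x_2):\ 0<x_2\le1,\ \ |x_1|\le x_2\int_1^{1/x_2}\frac{dt}{\sqrt{t^p-1}}\Big\}.$$
\end{theorem}

\noindent{\bf Remark.} At $p=1$ the body $K_p$ is an ellipse, and (\ref{plane}) gives the classical constant $8\pi^2$. Lemma \ref{picone} reduces the theorem to maximizing $\int k^a$ over potentials $k$ with a prescribed first Dirichlet eigenvalue. That one-dimensional problem was studied by Egorov and Kondrat'ev \cite{EK}. We include the short argument.

\medskip\noindent{\bf Proof of Theorem \ref{sharp2}.} For $K_p$, the function $u$ is the even solution of $u''=\frac p2u^{p-1}$ with $u(0)=1$, and it satisfies $u'^2=u^p-1$. In particular $K_p$ is convex. Let $\eta(\tau)$ be the function $z$ of Lemma \ref{picone} for $K_p$. It vanishes at $0$ and at $T=2|K_p|$, and
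$$\eta'^2=\eta^{-p}-1,\qquad-\eta''/\eta=\tfrac p2\,\eta^{-p-2}.$$
The substitution $s=\eta^p$ gives
$$J:=\int_0^T\eta^{-p}\,d\tau=\frac2p\,\mathrm B\Big(\frac1p-\frac12,\frac12\Big),\qquad T=\frac2p\,\mathrm B\Big(\frac1p+\frac12,\frac12\Big)=\Big(1-\frac p2\Big)J .$$
Hence $\int\eta'^2=J-T=pJ/2$ and $as_p(K_p)=(p/2)^aJ$.

By Lemma \ref{translate} and homogeneity, it suffices to consider $K$ with $0\in\partial K$, $K\subset\{x_2\ge0\}$ and $2|K|=T$. Since $2a/(1-a)=p$, H\"older's inequality and Lemma \ref{picone} yield
$$as_p(K)=\int_0^Tk^a\,d\tau\le\Big(\int_0^Tk\eta^2\Big)^aJ^{1-a}\le\Big(\frac{pJ}2\Big)^aJ^{1-a}=as_p(K_p).$$
Inserting $|K_p|=(2-p)J/4$ gives (\ref{plane}).

If equality holds, Lemma \ref{picone} shows that the function $z$ of $K$ equals $c\eta$ for some $c>0$. The map $\mathrm{diag}(c,1/c)$ reduces this to $c=1$. Then $dy/d\tau=z^{-2}$ determines $y=x_1/x_2$ up to an additive constant. So $K$ is the image of $K_p$ under a shear. \qed

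\begin{theorem}\label{asymptotic}
For $n\ge3$, formula (\ref{limit}) holds.
\end{theorem}

\noindent{\bf Proof.} Put $d=n-1$, $\eps=n/p-d$ and $\alpha=p/n$. Then
$$1-na=a\eps,\qquad(d+\eps)a=1-a,\qquad\alpha=\frac a{1-a}.$$
As $p\uparrow n/d$ we have $\eps\to0$, $a\to1/n$, $\alpha\to1/d$ and $\eps^{a-1/n}\to1$. Since $d^2-1=n(n-2)$, formula (\ref{limit}) is equivalent to
$$\eps^aC_{n,p}\longrightarrow\Gamma:=(d\omega_d^2)^{1/n}\Big(\frac{d^2}{d^2-1}\Big)^{d/n}n^{1-2/n}.$$

\noindent{\it Lower bound.} Let $\beta=(d^2-1)/d$ and $m=\beta/\eps$. Consider the body of revolution $K$ with profile $R(z)=z-z^m/m$, $0\le z\le1$. As $\eps\to0$ we have $R(z)/z\to1$ uniformly, so $|K|\to\omega_d/n$. In (\ref{rev}), $g=(1-1/m)z^m$ and $-R''=(m-1)z^{m-2}$. Since $m(a-b)=a\beta$,
$$\eps^aas_p(K)=(1+o(1))\,d\omega_d\,\beta^a\int_0^1z^{(d-1)(1-a)-2a+a\beta}\,dz\longrightarrow d\omega_d\,\beta^{-d/n}.$$
Dividing by $|K|^{1-2a}$ and using Lemma \ref{translate}, we get $\liminf\eps^aC_{n,p}\ge\Gamma$.

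\smallskip\noindent{\it Upper bound, step 1: removing a cap.} Fix $0<\delta<1/(2n)$. Let $|K|=1$ and $0\in\partial K$. Choose a linear functional $\zeta$ with $\zeta(K)=[0,1]$, and put
$$K'=K\cap\{\zeta\le\delta\},\qquad K''=K\cap\{\zeta\ge\delta\},\qquad\hat K=\mathrm{conv}(\{0\}\cup K'')\subset K.$$
The homothety of ratio $1-\delta$ about a point of $K\cap\{\zeta=1\}$ maps $K$ into $K''$. So $|\hat K|\ge(1-\delta)^n\ge1/2$ and $|K'|\le n\delta$. The body $K$ coincides with $K'$ in $\{\zeta<\delta\}$ and with $\hat K$ in $\{\zeta>\delta\}$. Therefore
\begin{equation}\label{cap}
as_p(K)\le C_{n,p}(n\delta)^{1-2a}+as_p(\hat K).
\end{equation}

\noindent{\it Step 2: choosing coordinates.} Let $\mathcal C$ be the cone generated by $\hat K$. It is closed and contains no line. Let $\mathcal C^*$ be its dual cone. Vinberg's characteristic function \cite{Vi},
$$\chi(x)=\int_{\mathcal C^*}e^{-\langle x,\xi\rangle}\,d\xi,$$
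is smooth in $\mathrm{int}\,\mathcal C$ and tends to infinity at $\partial\mathcal C$. So it attains its minimum over $\hat K$ at a point $x_0\in\mathrm{int}\,\mathcal C$. The vector
$$\xi_0=-\nabla\chi(x_0)=\int_{\mathcal C^*}\xi\,e^{-\langle x_0,\xi\rangle}\,d\xi$$
is an outer normal of $\hat K$ at $x_0$, and it lies in $\mathrm{int}\,\mathcal C^*$. After an $SL(n)$ map, $x_0=e_n$ and $\xi_0$ is a positive multiple of $e_n$. Then $[0,e_n]\subset\hat K\subset\{0\le x_n\le1\}$.

The set $L=\{y\in\R^d:(y,1)\in\mathcal C\}$ is a convex body with the origin in its interior, and $\mathcal C^*=\{s(-w,1):s\ge0,\ w\in L^\circ\}$. That $\xi_0$ is parallel to $e_n$ says that $L^\circ$ has its centroid at the origin. Hence $|L||L^\circ|\le\omega_d^2$ and $-L\subset dL$.

For $y\in L$ we have $e_n=\frac1n(y,1)+\frac dn(-y/d,1)$, and $\zeta\ge0$ on $\mathcal C$. So $\zeta(y,1)\le n\zeta(e_n)\le n$, that is, $\zeta\le nx_n$ on $\mathcal C$. It follows that $x_n\ge\delta/n$ on $K''$. The far end of each ray in $\hat K$ lies in $K''$. Thus the function $u$ of $\hat K$ has domain $L$, and
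$$1\le u\le\Lambda:=n/\delta\qquad\mbox{on }L.$$

Let $D\subset\R^d$ be the orthogonal projection of $\hat K$, so that $D\subset L$. The length of the vertical chords of $\hat K$ is a concave function on $D$, equal to $1$ at the origin. Hence $|D|\le n|\hat K|\le n$. Also $|L|\ge n|\hat K|\ge1$.

\smallskip\noindent{\it Step 3: the estimate.} By (\ref{radial}),
$$as_p(\hat K)=\int_L(u\det D^2u)^a\,u^{-n(1-a)}\,dy .$$
Put $q=\langle y,\nabla u\rangle-u$. By convexity, $q\ge\langle y',\nabla u(y)\rangle-u(y')$ for every $y'\in L$. Hence
$$q\le h_L(\nabla u)\le q+\Lambda .$$

On the set $\{q\le\Lambda/\delta\}$ we have $\nabla u\in(\Lambda+\Lambda/\delta)L^\circ$. So the integral of $u\det D^2u$ over this set is at most $\Lambda(\Lambda+\Lambda/\delta)^d\omega_d^2$. By H\"older's inequality, the set contributes at most a constant $c(n,\delta)$ to $as_p(\hat K)$.

On $G=\{q>\Lambda/\delta\}$ we have $1\le h_L(\nabla u)\le(1+\delta)q$. By H\"older's inequality, $G$ contributes at most $X_1^aX_2^{1-a}$, where
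$$X_1=\int_Gh_L(\nabla u)^{-d-\eps}\det D^2u\,dy,\qquad X_2=\int_Gh_L(\nabla u)\,u^{\alpha-n}\,dy .$$
The first factor satisfies
$$X_1\le\int_{\{h_L\ge1\}}h_L(w)^{-d-\eps}\,dw=\frac{d|L^\circ|}\eps\le\frac{d\omega_d^2}{\eps|L|}.$$

For the second factor, consider the map $y\mapsto x'=y/u(y)\in D$. Its Jacobian has absolute value $|q|u^{-n}$. The map is injective on $G$: by (\ref{radial}), the corresponding boundary points have outer normals pointing downward, so they are the lower ends of their vertical chords. Moreover $u(y)\le1/\|x'\|_L$. Among sets of volume $|D|$, a dilate of $L$ maximizes the integral of $\|x'\|_L^{-\alpha}$. Hence
$$X_2\le(1+\delta)\int_D\|x'\|_L^{-\alpha}\,dx'\le(1+\delta)\,\frac d{d-\alpha}\,|L|^{\alpha/d}|D|^{1-\alpha/d}.$$

In the resulting bound for $X_1^aX_2^{1-a}$, the volume $|L|$ has the negative exponent $-a+a/d$. So it may be replaced by $|D|\le|L|$. Using $|D|\le n$, we arrive at
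$$\eps^aas_p(\hat K)\le\eps^ac(n,\delta)+(d\omega_d^2)^a\Big(\frac{(1+\delta)d}{d-\alpha}\Big)^{1-a}n^{1-2a}.$$
The right side does not depend on $K$, and it tends to $(1+\delta)^{d/n}\Gamma$.

Now take the supremum over $K$ in (\ref{cap}). By Lemma \ref{translate} the left side becomes $C_{n,p}$, which is finite by Corollary \ref{range}. Therefore
$$\big(1-(n\delta)^{1-2/n}\big)\limsup\eps^aC_{n,p}\le(1+\delta)^{d/n}\,\Gamma .$$
Letting $\delta\to0$ finishes the proof. \qed

\noindent{\bf Remark.} Ellipsoids are extremal at $p=1$, and the bodies used for the lower bound above converge to a circular cone. We expect that for every $1<p<n/(n-1)$ the extremals of Theorem \ref{exist} are linear images of bodies of revolution. We have proved this only for $n=2$.

\begin{thebibliography}{99}
\small
\bibitem{EK} Yu. V. Egorov and V. A. Kondrat'ev, {\it Estimates for the first eigenvalue in some Sturm--Liouville problems}, Russian Math. Surveys 51 (1996), 439--508.
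\bibitem{GHSW} O. Giladi, H. Huang, C. Sch\"utt and E. M. Werner, {\it Constrained convex bodies with extremal affine surface areas}, arXiv:1908.07897.
\bibitem{Ho} S. Hoehner, {\it Extremal general affine surface areas}, arXiv:2103.00294.
\bibitem{Hug} D. Hug, {\it Contributions to affine surface area}, Manuscripta Math. 91 (1996), 283--301.
\bibitem{Lud} M. Ludwig, {\it General affine surface areas}, Adv. Math. 224 (2010), 2346--2360.
\bibitem{LR} M. Ludwig and M. Reitzner, {\it A classification of $SL(n)$ invariant valuations}, Ann. of Math. 172 (2010), 1219--1267.
\bibitem{Lu} E. Lutwak, {\it The Brunn--Minkowski--Firey theory II: affine and geominimal surface areas}, Adv. Math. 118 (1996), 244--294.
\bibitem{MP} M. Meyer and A. Pajor, {\it On the Blaschke--Santal\'o inequality}, Arch. Math. 55 (1990), 82--93.
\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
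\bibitem{Vi} E. B. Vinberg, {\it The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. 12 (1963), 340--403.
\bibitem{WY} E. Werner and D. Ye, {\it New $L_p$ affine isoperimetric inequalities}, Adv. Math. 218 (2008), 762--780.
\bibitem{Ye} D. Ye, {\it On the monotone properties of general affine surface areas under the Steiner symmetrization}, arXiv:1205.6145.
\bibitem{Zh} G. Zhang, {\it New affine isoperimetric inequalities}, ICCM 2007, Vol. II, 239--267.
\end{thebibliography}
\end{document}
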